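\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\lan{\langle}
\def\ran{\rangle}
\begin{document}
\title{Self-trapping and logarithmic limit to the dilution of a particle
in nonlinear chains under a dc field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A particle in a dc field $E$ is studied analytically in a chain with one
nonlinear impurity and in a perfect nonlinear chain, with nonlinearity
strength $\chi$. Three results are proved. For fixed field and large $\chi$
the time-averaged probability of the initial site is
$1-4/\chi^2+O(\chi^{-3})$ in both systems, up to the superexponentially long
time $(E\ln\chi/5)^{\chi/E}$. At high field the particle stays on its
initial site for a stretched-exponential time whatever the value of $\chi$,
resonances included. Finally, in the perfect nonlinear chain a weak form of
self-trapping has no threshold and lasts for ever. For every nonzero field,
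every $\chi$ and every initial state, the participation number grows at most
as $\ln^2t$. Uniform subdiffusive spreading of the packet therefore cannot
be the asymptotic behavior.
\end{abstract}
\maketitle

In a perfect tight-binding lattice a dc field replaces the energy band by a
ladder of equidistant localized levels, and every wave packet performs Bloch
oscillations. Coupling to fast lattice vibrations adds a cubic term to the
equation of motion and spoils this periodicity. Datta and Jayannavar
\cite{dj} integrated the resulting equation up to $T=2000$. They reported
three ranges of nonlinearity, subdiffusion in the intermediate range, and a
self-trapping transition at a critical nonlinearity that grows with the
field. Krimer, Khomeriki and Flach \cite{kkf} went to times $10^8$ and found
that the trapping can end abruptly after a long delay. They also found a
mean-square displacement (MSD) growing as $t^{0.38}$, with a packet that
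becomes increasingly sparse. Kolovsky, G\'omez and Korsch \cite{kgk}
described the weak-field dynamics by a nonlinear diffusion equation, in
which a smooth profile widens as $t^{1/4}$. These findings are numerical or
phenomenological.

The rigorous results known to us concern other systems. For a bounded
potential and large nonlinearity, conservation of energy and norm keeps the
participation number bounded \cite{kop}. A dc field defeats this argument,
because the particle can absorb any amount of energy by moving along the
field. Breathers in infinite networks of weakly coupled oscillators are
stable for exponentially long times \cite{bam}, and an adiabatic invariant
has been proposed to explain the long life of tall breathers in the
field-free chain \cite{iub}. In certain disordered anharmonic chains the
peak of a packet decays more slowly than any power of time \cite{dghh}.
Localized states of a nonlinear Stark model have been constructed with the
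help of disorder \cite{hs}. The clean ladder has no disorder and is
completely resonant.

In this work we prove bounds for the equation of Ref.~\cite{dj},
\begin{equation}
i\dot c_m=c_{m+1}+c_{m-1}-(\chi_m|c_m|^2+mE)c_m ,\qquad \sum_m|c_m|^2=1 .
\label{sch}
\end{equation}
The impurity problem has $\chi_m=\chi\delta_{m,0}$ and the perfect nonlinear
chain has $\chi_m=\chi$. The substitutions $c_m\to c_{-m}$ and
$c_m\to(-1)^mc^*_{-m}$ reverse the signs of $E$ and of $\chi$ respectively,
so we take $E,\chi>0$. We study the time-averaged probability and the
participation number,
\begin{equation}
\lan P_0\ran_T=\frac1T\int_0^T|c_0(t)|^2dt,\qquad
{\cal P}(t)=\Big(\sum_m|c_m(t)|^4\Big)^{-1}.
\end{equation}
Theorems 1 and 2 below give the lifetime of self-trapping, and Theorem 3
bounds ${\cal P}(t)$ for all times. The letters $C$ and $\kappa$ denote
large and small positive constants that may change from line to line. They
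are absolute unless we say otherwise. The $\ell^j$ norm is written
$\|\cdot\|_j$.

With $c_m=e^{imEt}a_m$, Eq.~(\ref{sch}) becomes
\begin{equation}
i\dot a_m=(h(t)a)_m-\chi_m|a_m|^2a_m,\qquad
(h(t)a)_m=e^{iEt}a_{m+1}+e^{-iEt}a_{m-1}. \label{gauge}
\end{equation}
This is a norm-conserving ordinary differential equation in $\ell^2$, so its
solutions exist for all times. The propagator $U(t)$ of $h(t)$ multiplies
the plane wave $e^{ikm}$ by $\exp[-ix\cos(k+Et/2)]$, where
$x=(4/E)\sin(Et/2)$. It therefore has period $2\pi/E$, and it is a
convolution whose kernel has the moduli $|J_n(x)|$. The Bessel functions
obey $\sum J_n^2=1$ and $\sum n^2J_n^2=x^2/2$. The Cauchy--Schwarz
inequality with weight $1+n^2/x^2$ gives
$(\sum|J_n|)^2\le\frac32(1+\pi|x|)$. Hence, for $1\le j\le\infty$,
\begin{equation}
\|U(t)^{\pm1}b\|_j\le A\|b\|_j,\quad A=\sqrt{2+19/E},\qquad
\|U(t)b-b\|_2\le\frac4E\|b\|_2 . \label{U}
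\end{equation}
The amplitudes $b=U(t)^{-1}a$ satisfy
$i\dot b=\partial f_B/\partial\bar b$ with the periodic Hamiltonian
\begin{equation}
f_B(t,b)=-\frac12\sum_m\chi_m|(U(t)b)_m|^4 . \label{fB}
\end{equation}

All three theorems rest on one averaging lemma. It is Neishtadt's iteration
\cite{nei}, which also underlies the theory of Floquet prethermalization
\cite{adhh}. We replace the average over a period by a frequency filter of
the kind used in quasi-adiabatic continuation \cite{hw}, so that the time
dependence may be arbitrary. We give the proof because we need constants
that do not depend on the choice of norm.

Let $z=(v,\bar v)\in\ell^2\times\ell^2$, with $\bar v$ an independent
variable that equals $v^*$ on physical solutions. Take any norm $\|v\|$ that
is equivalent to $\|v\|_2$ and depends only on the moduli $|v_m|$. Put
$\|z\|=\max(\|v\|,\|\bar v\|)$ and $B_\alpha=\{\|z\|<\alpha\}$. Hamiltonians
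$f(t,z)$ are continuous in $t$ and holomorphic in $z$. Their vector fields
are $X_f=(-i\partial_{\bar v}f,\,i\partial_vf)$, and $\{f,s\}=df(X_s)$. For
a given scale $\mu>0$ let
\[
|f|_\alpha=\sup_{t\in\mathbb R,\;z\in B_\alpha}
\max\big(\|X_f\|,\,|f|/\mu\big).
\]
Fix a real even Schwartz function $K$ with $\int K=1$ whose Fourier
transform is supported in $(-1,1)$. For $\omega>0$ define
$\Pi f(t)=\int\omega K(\omega t')f(t-t')\,dt'$.

{\it Lemma. Let $|f|_3\le\epsilon$ and $\delta=\epsilon/\omega\le\kappa$.
There is a canonical change of variables $z=\Psi_t(y)$, $y\in B_2$, with
$\|z-y\|\le C\delta\le1/2$ and with an inverse defined for $\|z\|\le1$,
which transforms $f$ into $g+r$. The time spectrum of $g$ lies in
$[-\omega,\omega]$, and
\begin{equation}
|g|_2\le C\epsilon,\qquad |g-\Pi f|_2\le C\epsilon\delta,\qquad
|r|_2\le\epsilon\,e^{-\kappa/\delta}. \label{nf}
\end{equation}
The construction preserves reality and holomorphic dependence on parameters.
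It commutes with time translations and with the rotations
$R_\theta z=(e^{-i\theta}v,e^{i\theta}\bar v)$.}

{\it Proof.} Let $W(t)=\Theta(t)-\int_{-\infty}^tK$, with $\Theta$ the step
function. This function is integrable. Suppose that on $B_\alpha$ the
Hamiltonian is $g+r$, with $|g|_\alpha\le2\epsilon\int|K|$ and
$|r|_\alpha\le\epsilon$. Set $s(t)=\int W(\omega t')r(t-t')\,dt'$. Then
$\partial_ts=r-\Pi r$ and $|s|_\alpha\le\omega^{-1}|r|_\alpha\int|W|$.

Let $\Phi^\zeta$, $0\le\zeta\le1$, be the flow of $X_s$ at frozen $t$, and
let $d\ge|s|_\alpha$. The flow maps $B_{\alpha-2d}$ into $B_{\alpha-d}$,
where Cauchy's estimate gives $\|DX_s\|\le1$. Thus
$\|(D\Phi^\zeta)^{-1}\|\le e$, and for any Hamiltonian $F$,
\[
|F\circ\Phi^\zeta|_{\alpha-2d}\le e|F|_{\alpha-d},\qquad
|\{F,s\}|_{\alpha-d}\le2|F|_\alpha|s|_\alpha/d .
\]
The substitution $z=\Phi^1(y)$ produces the Hamiltonian
$(g+r)\circ\Phi^1-\int_0^1\partial_ts\circ\Phi^\zeta d\zeta=g'+r'$, where
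\[
g'=g+\Pi r,\qquad
r'=\int_0^1\{g+r-(1-\zeta)\partial_ts,\,s\}\circ\Phi^\zeta\,d\zeta .
\]
Hence $|r'|_{\alpha-2d}\le C_1\delta|r|_\alpha/d$, with an absolute constant
$C_1\ge\int|W|$.

Start from $g=0$, $r=f$, $\alpha=3$, and assume $8C_1\delta\le1$. One step
with $d=1/4$ gives $|r|_{5/2}\le4C_1\delta\epsilon$. Then make
$n=\lfloor1/(8C_1\delta)\rfloor$ steps with $d=1/(4n)\ge2C_1\delta$. Each of
them at least halves the bound on $r$, and the final radius is 2. The
remainders from the first step on add up to at most
$8C_1\delta\epsilon\le\epsilon$. This verifies the hypotheses at each step
and gives Eq.~(\ref{nf}). The displacements of the flows add up to at most
$C\delta$, so the backward flows define the inverse for $\|z\|\le1$. The
function $g$ is a sum of terms $\Pi r$ and so has the stated spectrum. The
remaining properties hold for each operation used. $\square$

If $f$ has period $2\pi/\omega$, then $\Pi f$ is its time average
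$f^{\rm av}$ and $g$ does not depend on time. While $\|z(t)\|\le1$, Cauchy's
estimate gives $|dg(y)/dt|=|\{g,r\}|\le C\mu\epsilon^2e^{-\kappa/\delta}$
and $|f^{\rm av}(z)-g(y)|\le C\mu\epsilon\delta$. So if $\|z(t)\|\le1$ on
$[t_1,t_2]$,
\begin{equation}
|f^{\rm av}(z(t_2))-f^{\rm av}(z(t_1))|\le C\mu\epsilon\delta
\qquad\text{for}\quad\omega(t_2-t_1)\le e^{\kappa/\delta}. \label{per}
\end{equation}

We begin with the particle placed on a nonlinear impurity,
$c_m(0)=\delta_{m,0}$. We shall use only that $\chi_0=\chi$ and
$0\le\chi_m\le\chi$, so Theorems 1 and 2 hold for the perfect nonlinear
chain as well. As long as $a_0\ne0$ we write
$a_0=\sqrt{1-N}\,e^{i\varphi}$ and $a_m=u_me^{i\varphi}$ for $m\neq0$, where
$N=\sum_{m\ne0}|u_m|^2=1-|c_0|^2$. Let $h_D(t)$ be the restriction of $h(t)$
to the sites $m\ne0$, and put
\[
\gamma_m(t)=e^{-iEt}\delta_{m,1}+e^{iEt}\delta_{m,-1},\qquad
\xi=\lan\gamma,u\ran+\lan u,\gamma\ran .
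\]
The equation for $a_0$ gives $\dot\varphi=\chi(1-N)-\xi/(2\sqrt{1-N})$.
Inserting this in Eq.~(\ref{gauge}) we get
$i\dot u=\partial H/\partial\bar u$ with $u(0)=0$ and
\begin{align}
H&=\lan u,(\chi+h_D)u\ran+\xi+H_{\rm nl},\nonumber\\
H_{\rm nl}&=-\frac\chi2N^2-\frac12\sum_{m\ne0}\chi_m|u_m|^4
+(\sqrt{1-N}-1)\,\xi . \label{H}
\end{align}
First let the field be low compared with the nonlinearity, and put
$\Lambda=1+E$.

{\it Theorem 1. There is an absolute constant $C_0$ such that, for
$\chi\ge C_0\Lambda$ and $0<T\le T_*$,
\begin{equation}
1-|c_0(T)|^2\le\frac8{\chi^2}+\frac{C\Lambda}{\chi^3},\qquad
\Big|\lan P_0\ran_T-1+\frac4{\chi^2}\Big|\le
\frac{C(\Lambda+1/T)}{\chi^3}, \label{th1}
\end{equation}
where $T_*=\chi^{-1}e^{\chi/(2\Lambda)}$. If $\chi$ also exceeds a value
that depends only on $E$, the same bounds hold with}
\begin{equation}
T_*=\Big(\frac{E\ln\chi}5\Big)^{\chi/E}. \label{life}
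\end{equation}
No value of $\chi/E$ is excluded, so the initial site may be exactly
degenerate with a distant site.

{\it Proof.} We work in a strip $|{\rm Im}\,t|<\tau$ of complex time, with
barred quantities continued analytically from the real axis. The two
statements correspond to two choices of parameters:
\begin{align*}
\text{(a)}\quad&\tau=1/\Lambda,&&\Gamma=e^3,&&\omega=\chi/2;\\
\text{(b)}\quad&\tau=E^{-1}{\rm arsinh}(E\ln\chi/9),&&\Gamma=\chi^{2/9},
&&\omega=\chi^{17/18}.
\end{align*}
In both cases, for $\chi$ as in the theorem, $\Lambda\Gamma/\chi$ is small,
$e^{E\tau}\le\Gamma$ and $(2/E)\sinh E\tau\le\ln\Gamma$. The propagator
$G(t)$ of $h_D(t)$, with $G(0)=1$, is unitary for real $t$. The operator
norm of $h_D(t)$ is at most $2\cosh(E\,{\rm Im}\,t)$. Integrating in the
imaginary direction shows that $G(t)^{\pm1}$ have norm at most $\Gamma$ in
the strip.

To remove the linear term of $H$, let $L=h_D-i\partial_t$ and
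$u_*=-\gamma/\chi+L\gamma/\chi^2$. Then
$(\chi+L)u_*+\gamma=L^2\gamma/\chi^2$. In the strip we have
$\|L^j\gamma\|_2\le C\Lambda^j\Gamma^{j+1}$ for $j=0,1,2$. The difference
$w=u-u_*$ obeys
\begin{equation}
i\dot w=(\chi+h_D)w+L^2\gamma/\chi^2+\partial_{\bar u}H_{\rm nl}(t,u_*+w).
\label{w}
\end{equation}
Put $w=e^{-i\chi t}G(t)v$. The Hamiltonian of $v$ is $F(t,R_{\chi t}z)$,
with
\[
F(t,z)=\chi^{-2}\big(\lan L^2\gamma,Gv\ran+\lan Gv,L^2\gamma\ran\big)
+H_{\rm nl}(t,u_*+Gv)-H_{\rm nl}(t,u_*).
\]
Choose $\|v\|=\chi\|v\|_2/2$ and $\mu=\chi^{-2}$. For $z\in B_3$ and $t$ in
the strip, $u=u_*+Gv$ and $\bar u$ have $\ell^2$ norm at most
$C\Gamma/\chi$. The gradient of $H_{\rm nl}$ is then at most
$C[\chi(\Gamma/\chi)^3+\Gamma(\Gamma/\chi)^2]$, so that
$\|X_F\|_2\le C\Lambda^2\Gamma^4/\chi^2$. Since $F(t,0)=0$, all the
Hamiltonians
\[
f^\sigma(t,z)=F(t+\sigma,R_{\chi t}z),\qquad t\in\mathbb R,\quad
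|{\rm Im}\,\sigma|<\tau ,
\]
satisfy $|f^\sigma|_3\le\epsilon=C\Lambda^2\Gamma^4/\chi$. The physical one
is $f^0$. We get $\delta=C\Lambda^2\chi^{-2}$ in case (a) and
$\delta=C\Lambda^2\chi^{-19/18}$ in case (b). For $\chi$ large as stated,
both choices give
\begin{equation}
\delta\le\Lambda/\chi\le\kappa,\qquad \kappa/\delta\ge\chi\tau\ge1 .
\label{cond}
\end{equation}

Apply the Lemma to each $f^\sigma$, and call the result
$g^\sigma+r^\sigma$. The function $Z(\sigma,y)=g^\sigma(0,y)$ is holomorphic
in the strip and bounded there by $C\mu\epsilon$. For real $t'$ we have
$f^0(t+t',z)=f^{t'}(t,R_{\chi t'}z)$. The construction commutes with
translations and rotations, so the same identity holds for $g$. At $t=0$ it
reads $g^0(t',y)=Z(t',R_{\chi t'}y)$. Expanding in the rotation angle,
\[
g^0(t,R_\theta y)=\sum_kg_k(t,y)e^{ik\theta},\qquad
g_k(t,y)=e^{ik\chi t}Z_k(t,y),
\]
where $Z_k$ is holomorphic in the strip and $|Z_k|\le C\mu\epsilon$.

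On the real axis $g_k$ is bounded and has spectrum in $[-\omega,\omega]$, so
it is an entire function of exponential type at most $\omega$. The suprema
of such a function on two horizontal lines a distance $\tau'$ apart differ
by a factor of at most $e^{\omega\tau'}$ \cite{boas}. On the line
${\rm Im}\,t=\tau'\,{\rm sgn}\,k$, with $0<\tau'<\tau$, we have
$|g_k|\le C\mu\epsilon e^{-|k|\chi\tau'}$. Letting $\tau'\to\tau$,
\begin{equation}
|g_k(t,y)|\le C\mu\epsilon\,e^{-(|k|\chi-\omega)\tau}
\qquad(t\in\mathbb R,\ k\ne0). \label{gk}
\end{equation}

Thus $g^0$ is rotation invariant up to a very small error. Write
$y=(v',\bar v')$. While $\|z(t)\|\le1$, Eqs.~(\ref{nf}), (\ref{cond}) and
(\ref{gk}) give
\[
\Big|\frac d{dt}\|v'\|_2^2\Big|
=\big|\partial_\theta(g^0+r^0)(t,R_\theta y)\big|_{\theta=0}
\le C\mu\epsilon\,e^{-(\chi-\omega)\tau}.
\]
For $t\le T_1=\omega^{-1}e^{(\chi-\omega)\tau}$, therefore, $\|v'\|_2^2$ and
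$\|v\|_2^2$ change by at most $C\mu\delta\le C\Lambda/\chi^3$. For real $t$
we have $\|u_*\|_2^2=2/\chi^2+O(\Lambda/\chi^3)$, and $v(0)=-u_*(0)$. Hence
\[
\|w(t)\|_2^2=\|v(t)\|_2^2=2/\chi^2+O(\Lambda/\chi^3).
\]
In particular $\|z\|^2=1/2+O(\Lambda/\chi)<1$ and $a_0\ne0$, so by
continuity the estimate holds on all of $[0,T_1]$. The first bound in
Eq.~(\ref{th1}) follows from $N=\|u_*+w\|_2^2$.

For the second bound we need the cross term in $N$. For real $t$,
Eq.~(\ref{w}) gives $\chi w=i\dot w+O(\Lambda/\chi)$, and
$\|\dot u_*\|_2\le C\Lambda/\chi$. One integration by parts yields
$T^{-1}\int_0^T\lan u_*,w\ran dt=O((\Lambda+1/T)/\chi^3)$, as required.

It remains to compare $T_1$ with $T_*$. In case (a), $T_1=2T_*$. In case
(b), $e^{E\tau}\ge\frac29E\ln\chi$ and $\omega\tau+\ln\omega=o(\chi)$. Since
$2/9>1/5$, $T_1$ exceeds the time (\ref{life}) for large $\chi$. $\square$

We turn to high field. At $E=5$, Ref.~\cite{dj} found a range of $\chi$ in
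which the particle is shared almost equally by three sites. Theorem 1 says
nothing about this range, where $\chi$ and $E$ are comparable. The next
result covers every value of $\chi/E$. It shows that at sufficiently high
field such sharing cannot occur before a stretched-exponential time.

{\it Theorem 2. If $\lambda=\max(\chi,E)$ exceeds an absolute constant,
then}
\begin{equation}
1-|c_0(t)|^2\le C\lambda^{-4/27}\qquad\text{for}\quad
0\le t\le\exp(\kappa\lambda^{2/9}). \label{th2}
\end{equation}

{\it Proof.} We distinguish three regions of $\chi$. A factor $1/\lambda$ in
the time can be absorbed by decreasing $\kappa$.

(1) $\chi\le E^{7/9}$. Apply Eq.~(\ref{per}) to $f_B$ with the $\ell^2$
norm, $\mu=1$, $\epsilon=C\chi$ and $\omega=E$, so that
$\delta\le CE^{-2/9}$. By Eq.~(\ref{U}),
\[
-2f_B^{\rm av}(b(t))/\chi=\sum_m(\chi_m/\chi)|c_m(t)|^4+O(1/E).
\]
The sum equals 1 initially and never exceeds $\max_m|c_m|^2$. Thus
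$\max_m|c_m|^2\ge1-CE^{-2/9}>1/2$ during the stated time. By continuity the
maximum stays at $m=0$.

(2) $E^{7/9}\le\chi\le E^{9/7}$. Here we use Lochak's idea \cite{loc} of
combining a nearby periodic motion with convexity. Put
$M=E^{1/2}\chi^{-1/6}$, which is at least $\lambda^{2/9}$ in this region. By
Dirichlet's theorem there are integers $n$ and $1\le q\le M$ such that
$\nu=nE/q$ satisfies $|\chi-\nu|\le E/(qM)$. Define $\rho^2=9E/(\chi qM)$.
Then
\begin{equation}
|\chi-\nu|\le\chi\rho^2/9,\qquad\chi\rho^3\ge27,\qquad
\rho^2\le9E^{1/2}\chi^{-5/6}\le9\lambda^{-4/27}. \label{rho}
\end{equation}
Put $u=e^{-i\nu t}v$. The Hamiltonian $f=H(t,e^{-i\nu t}v)-\nu N$ has period
$2\pi/\omega$ with $\omega=E/q$. With $\|v\|=\|v\|_2/\rho$ and $\mu=\rho^2$,
\[
|f|_3\le C(1+|\chi-\nu|+\chi\rho^2+1/\rho)\le C\chi\rho^2=\epsilon,
\qquad\delta=C/M .
\]
The average of $h_D$ vanishes, $\chi_m\ge0$, and $|\xi|\le2\sqrt{2N}$.
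Therefore
\[
f^{\rm av}\le|\chi-\nu|N-\chi N^2/2+2\sqrt{2N}.
\]
By Eq.~(\ref{rho}) this is at most $-\chi\rho^4/4$ when $N=\rho^2$. But
$f^{\rm av}=0$ initially. As long as $N\le\rho^2$ and
$\omega t\le e^{\kappa M}$, Eq.~(\ref{per}) gives
$|f^{\rm av}|\le C\chi\rho^4/M<\chi\rho^4/4$. So $N$ does not reach $\rho^2$
during this time.

(3) $\chi\ge E^{9/7}$. Now $\lambda=\chi$ and $\chi/\Lambda\ge\chi^{2/9}/2$,
and Theorem 1 applies. $\square$

We now consider the perfect nonlinear chain, $\chi_m=\chi$, at times beyond
the reach of Theorems 1 and 2. The following result needs no large or small
parameter and no particular initial state. From here on $C$ and $\kappa$ may
depend on an upper bound for $A$, that is, on a lower bound for $E$. They do
not depend on $\chi$ or on the state.

{\it Theorem 3. For every $E>0$, every $\chi>0$ and every normalized initial
state, the perfect nonlinear chain satisfies
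\begin{equation}
{\cal P}(t)\le C\Big[{\cal P}(0)+\frac{\chi^2}{E^2}\ln^2(2+Et)\Big]
\qquad\text{for all }t\ge0, \label{th3}
\end{equation}
and}
\begin{equation}
\limsup_{t\to\infty}\;(\ln t)\,\max_m|c_m(t)|^2\ge\kappa E/\chi .
\label{peak}
\end{equation}

As in Ref.~\cite{dghh}, the decay of the peak itself supplies the small
parameter. In that work the almost conserved quantities are due to disorder.
Here we use the periodicity of the Bloch oscillation, which makes the
averaged interaction energy an adiabatic invariant of any dilute state.

{\it Proof.} Define
\[
Q(t)=-\frac2\chi f_B^{\rm av}(b(t))
=\frac E{2\pi}\int_0^{2\pi/E}\|U(t')b(t)\|_4^4\,dt' .
\]
By Eq.~(\ref{U}),
\begin{equation}
\|b(t)\|_4^4\le A^4Q(t),\qquad A^{-8}\le{\cal P}(t)\,Q(t)\le A^8 .
\label{PQ}
\end{equation}
We first show that $Q$ is frozen while the peak is low. Suppose that
$\max_m|c_m(t)|^2\le p$ on $[t_1,t_2]$, and let $\eta=\chi p/E$. We claim
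that
\begin{equation}
\Big|\frac{Q(t_2)}{Q(t_1)}-1\Big|\le C\eta\qquad\text{if}\quad
\eta\le\kappa\quad\text{and}\quad E(t_2-t_1)\le e^{\kappa/\eta}.
\label{freeze}
\end{equation}
To see this, put $\beta^4=2A^4Q(t_1)$ and use
\[
\|b\|=\max\Big(\|b\|_2,\ \frac{\|b\|_\infty}{A\sqrt p},\
\frac{\|b\|_4}\beta\Big),\qquad\mu=\frac{\beta^4}p .
\]
The first component of $X_{f_B}$ is
$i\chi U^{-1}[(Ub)^2\,\bar U\bar b]$, with products taken site by site, and
the second is analogous. On $B_3$ we bound two of the three factors in
$\ell^\infty$, each by $3A^2\sqrt p$, and the third in the norm under
consideration. This gives $\|X_{f_B}\|\le C\chi p$. H\"older's inequality
gives $|f_B|\le C\chi\beta^4$. So we may take $\epsilon=C\chi p$,
$\omega=E$ and $\delta=C\eta$.

By Eqs.~(\ref{U}) and (\ref{PQ}), the solution obeys $\|b(t)\|\le1$ as long
as $Q(t)\le2Q(t_1)$. During that time Eq.~(\ref{per}) gives
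$|Q(t)-Q(t_1)|\le C\beta^4\eta\le C\eta\,Q(t_1)$. For small $\eta$ the value
$2Q(t_1)$ is therefore not reached, which proves Eq.~(\ref{freeze}).

To prove Eq.~(\ref{th3}), fix $t$ and let
\[
Q_*=\min\Big\{Q(0),\ \Big[\frac{\kappa_1E}{\chi\ln(2+Et)}\Big]^2\Big\}.
\]
Suppose that $Q(t)<Q_*/2$. Let $t_1$ be the last time before $t$ at which
$Q=Q_*$. On $[t_1,t]$ we have
$\max_m|c_m|^2\le{\cal P}^{-1/2}\le A^4\sqrt{Q_*}$. We may thus take
$\eta=A^4\kappa_1/\ln(2+Et)$. If $\kappa_1$ is small enough, independently
of $t$, then $\eta\le\kappa$, $C\eta<1/2$ and $e^{\kappa/\eta}\ge2+Et$.
Equation~(\ref{freeze}) now gives $Q(t)>Q_*/2$, a contradiction. Hence
$Q(t)\ge Q_*/2$, and Eq.~(\ref{PQ}) gives Eq.~(\ref{th3}).

To prove Eq.~(\ref{peak}), suppose that
$\max_m|c_m(t)|^2\le\kappa_2E/(\chi\ln Et)$ for all large $t$, where
$\kappa_2$ is half the constant $\kappa$ of Eq.~(\ref{freeze}). Let
$t_j=E^{-1}\exp(2^j)$. On $[t_j,t_{j+1}]$ we may take
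$\eta_j=\kappa_22^{-j}$, and then $Et_{j+1}=e^{\kappa/\eta_j}$. So
$|Q(t_{j+1})/Q(t_j)-1|\le C2^{-j}$ for all large $j$, and $Q(t_j)$ tends to
a positive limit. This is impossible, because
$Q\le A^8/{\cal P}\le A^8\max_m|c_m|^2\to0$. $\square$

In Ref.~\cite{kkf} the participation number is measured in the basis of
Wannier--Stark states $J_{m-n}(2/E)$. This change of basis and its inverse
have $\ell^4$ norm at most $A$, so Eq.~(\ref{th3}) holds in that basis too.
A packet that fills a region of width $t^a$ more or less evenly has
${\cal P}\sim t^a$. Theorem 3 excludes this for every $a>0$. In particular
the profile of width $t^{1/4}$ of Ref.~\cite{kgk} cannot describe the
instantaneous populations at arbitrarily long times. The MSD may still grow
as a power, since it can be carried by the tails. If it does, the
compactness index ${\cal P}^2/{\rm MSD}$ must tend to zero, which is the
trend observed in Ref.~\cite{kkf}.

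In conclusion, we have proved that self-trapping in a dc field occurs for
$\chi\ge C_0(1+E)$, both at a nonlinear impurity and in a perfect nonlinear
chain, with $\lan P_0\ran_T\simeq1-4/\chi^2$. At fixed field its lifetime
grows faster than any exponential of $\chi$. At high field the particle
stays on its initial site for a stretched-exponential time for all $\chi$.
In the perfect nonlinear chain the participation number is $O(\ln^2t)$ for
all times, fields, nonlinearities and initial states. We have not evaluated
the constants, so the bounds do not locate the numerical thresholds of
Ref.~\cite{dj}. We also do not decide whether the trapping at large $\chi$
is permanent, or whether some solution attains the logarithmic growth.

\end{document}
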